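\documentclass[a4paper]{article}
\usepackage{amsmath}

\newcommand{\D}{{\cal D}}
\newcommand{\A}{{\cal A}}
\newcommand{\Li}{{\cal L}}
\newcommand{\C}{{\cal C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\p}{\partial}
\newcommand{\ob}{\overline{\omega}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\ \rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A short proof of the automorphism theorems\\
for quantum and classical Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski and Poncin determined all automorphisms of the Lie algebra
$\D(M)$ of differential operators on a manifold $M$, of the Lie algebra
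$S(M)$ of their symbols, and of the Lie algebra $\D^1(M)$ of first-order
operators. We give a short, self-contained proof of these three theorems
and of the accompanying Pursell--Shanks type result.

The main step shows directly that a Lie automorphism of $\D(M)$ or $S(M)$
which fixes the functions preserves the associative product. For these two
algebras no Lie algebra cohomology, no locality theorem and no
classification of intertwining operators is needed.
\end{abstract}

\section{Introduction}

By a theorem of Pursell and Shanks \cite{PS}, a smooth manifold can be
recovered from its Lie algebra of compactly supported vector fields; for
extensions see \cite{Am,JG}. Grabowski and Poncin \cite{GP} proved the
analogous statement for the Lie algebras $\D(M)$, $S(M)$ and $\D^1(M)$, and
found all their automorphisms. Their main theorem says that each
automorphism of $\D(M)$ factors uniquely as
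$\phi_*\circ\C^a\circ e^{\ob}$, where $\phi$ is a diffeomorphism, $\C$ is
minus the formal adjoint, $a\in\{0,1\}$, and $\omega$ is a closed $1$-form.

The proof in \cite{GP} climbs the order filtration. Order one is handled by
the computation of $H^1(\Vect(M),C^\infty(M))$ in \cite{DWL}. At order two,
a locality argument, Peetre's theorem, a normal ordering calculation and
the invariant theory of $gl(n,\R)$ produce a system of equations with two
solutions. Each solution is then propagated to all orders with the help of
the classification of intertwining operators in \cite{NP,BHMP}. The survey
\cite{GP2} follows the same route, but replaces the characterization of
functions by a Baire category argument. For the parallel problem of
derivations, \cite{GP3} treats the intertwining operators directly, while
keeping the cohomology and the order-by-order analysis.

Our proof treats all orders at once. Let $J_f(D)=\frac12(fD+Df)$ for a
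function $f$. From $\ad_{f^2}=2J_f\ad_f$ we deduce in a few lines that a
linear map of $\D(M)$ or $S(M)$ which commutes with the operators $\ad_f$,
up to a constant factor $\kappa$, commutes with the operators $J_f$. This
one fact is used three times. It produces the diffeomorphism $\phi$. It
shows that an automorphism fixing the functions is multiplicative, and so
determined by its values on vector fields. Finally, together with
$\ad_f^2=4(J_{f^2}-J_f^2)$, it gives $\kappa^2=1$ in the quantum case, which
accounts for the exponent $a$.

Several ideas are borrowed. The characterization of functions by local
nilpotency is that of \cite[Section 3]{GP}, though our proof of it is
different. The same section conjugates multiplication operators inside the
centralizer of the $\ad_f$, and polarizes $[D,f^2]=2f[D,f]$ for $D$ of first
order. What we add is the use of this polarization in all orders, and its
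consequences. Comparing Lie isomorphisms with associative ones is
Herstein's programme \cite{He}, carried out by means of polarized identities
for prime rings in \cite{Br} and for semiprime rings in \cite{BM}. It has
guided the argument, but none of its results is used. The symmetry argument
in Proposition \ref{key} is the one familiar from the uniqueness of the
Levi-Civita connection.

Section 2 contains the commutation result, and Section 3 the
Pursell--Shanks type theorem for the three algebras (we do not discuss its
axiomatic version from \cite{GP}). In Section 4 we recall the standard
automorphisms and determine those which fix the functions. The three
classifications follow in Sections 5, 6 and 7, which are independent of one
another. In particular, the theorem on $\D(M)$ needs only Sections 2--4
and 7.

\section{Definitions and tools}

Manifolds are smooth, Hausdorff, second countable, connected and of
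positive dimension. Linear means $\R$-linear, and no continuity is assumed.
Besides elementary differential geometry we use one classical fact
\cite[Section 35]{KMS}: \textit{every isomorphism of $\R$-algebras
$C^\infty(M)\to C^\infty(N)$ is $f\mapsto f\circ\phi^{-1}$ for a unique
diffeomorphism $\phi:M\to N$.}

Let $n=\dim M$ and $\A=C^\infty(M)$. We write $\D^k$ for the space of linear
differential operators of order at most $k$ on $\A$, so that $\D^0=\A$, and
we put $\D^{-1}=0$ and $\D=\D(M)=\bigcup_k\D^k$. We write $S_k$ for the
space of smooth functions on $T^*M$ that are homogeneous polynomials of
degree $k$ on the fibers, so that $S_0=\A$ and $S_1=\Vect(M)$. The algebra
$S=S(M)=\bigoplus_kS_k$ carries the Poisson bracket
\[
\{P,Q\}=\sum_j\left(\p_{\xi_j}P\,\p_{x^j}Q-\p_{x^j}P\,\p_{\xi_j}Q\right).
\]
The principal symbol $\sigma_k:\D^k\to S_k$ is onto, has kernel $\D^{k-1}$,
and satisfies
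\[
\sigma_{k+l}(DE)=\sigma_k(D)\sigma_l(E),\qquad
\sigma_{k+l-1}([D,E])=\{\sigma_k(D),\sigma_l(E)\}
\]
for $D\in\D^k$ and $E\in\D^l$. We identify the Lie algebra
$\D^1=\A\oplus\Vect(M)$ with the Lie subalgebra $S_0\oplus S_1$ of $S$.

The letter $\Li$ stands for any one of $\D$, $S$, $\D^1$. Its bracket is
written $[\cdot,\cdot]$, and $\ad_D=[D,\cdot]$. The bracket of two subspaces
means the linear span of the brackets of their elements. For $f\in\A$ define
$J_f:\Li\to\Li$ by
\[
J_f(D)=\tfrac12(fD+Df),
\]
using the product of $\D$ if $\Li=\D$, and that of $S$ otherwise. For
$f,g\in\A$ we have $J_f(g)=fg$, and the Leibniz rule gives
\begin{equation}\label{rules}
\ad_f\ad_g=\ad_g\ad_f,\qquad J_f\ad_g=\ad_gJ_f,\qquad \ad_{f^2}=2J_f\ad_f.
\end{equation}

Embed $M$ in a Euclidean space. Let $f_1,\dots,f_r\in\A$ be the restrictions
of the coordinates, and let $X_1,\dots,X_r\in\Vect(M)$ be the orthogonal
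projections of the coordinate vectors onto $TM$. Then
\begin{equation}\label{frame}
\sum_iY(f_i)X_i=Y\quad(Y\in\Vect(M)),\qquad\sum_iX_i(f_i)=n,
\end{equation}
the second equality being the trace of the first.

\begin{lem}\label{span}
The associative algebras $S$ and $\D$ are generated by $\A$ and $\Vect(M)$.
Moreover, $[\A,S_{k+1}]=S_k$ for all $k\ge0$, and $[\A,\D]=\D$.
\end{lem}

\pf In coordinates, (\ref{frame}) says that
$\sum_iX_i^j\,\p_{x^l}f_i=\delta^j_l$. For $P\in S_k$, Euler's formula and
then the Leibniz rule give
\[
\sum_iX_i\{P,f_i\}=\sum_j\xi_j\p_{\xi_j}P=kP,\qquad
\sum_i\{X_iP,f_i\}=(n+k)P.
\]
The first equality shows inductively that $S_0$ and $S_1$ generate $S$. The
second shows that $[\A,S_{k+1}]=S_k$. Lifting symbols to operators, we see
that modulo $\D^{k-1}$ each element of $\D^k$ is a sum of products of
functions and vector fields, and also an element of $[\A,\D]$. Induction on
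$k$ gives the assertions on $\D$.\eop

\begin{prop}\label{key}
Let $\Psi:\Li\to\Li$ be linear, and suppose that there is $\kappa\in\R$ with
$\Psi\ad_f=\kappa\ad_f\Psi$ for all $f\in\A$. Then, for all $f\in\A$,
\[
\Psi J_f=J_f\Psi
\]
on $\Li$ if $\Li$ is $\D$ or $S$, and on $\A$ if $\Li=\D^1$.
\end{prop}

\pf Put $B_f=\Psi J_f-J_f\Psi$, which depends linearly on $f$. By
(\ref{rules}),
\[
2B_f\ad_f=2\Psi J_f\ad_f-2\kappa J_f\ad_f\Psi
=\Psi\ad_{f^2}-\kappa\ad_{f^2}\Psi=0.
\]
Polarizing, we get $B_f\ad_g=-B_g\ad_f$. Let $E\in\Li$ if $\Li$ is $\D$ or
$S$, and let $E\in S_2$ if $\Li=\D^1$. In each case $\ad_hE\in\Li$ for
$h\in\A$. The expression
\[
T(f,g,h)=B_f\ad_g\ad_hE
\]
is skew-symmetric in $f,g$ and symmetric in $g,h$. It therefore vanishes,
because
\[
T(f,g,h)=-T(g,h,f)=T(h,f,g)=-T(f,g,h).
\]
By Lemma \ref{span}, the elements $\ad_g\ad_hE$ span $\Li$ in the first two
cases and $\A$ in the third.\eop

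\section{Algebraic characterization of a manifold}

\begin{prop}\label{nil}
For each $D\in\Li\setminus\A$ there is $f\in\A$ such that $\ad_D^mf\ne0$ for
all $m\ge1$. Consequently, $\A$ is the set of $D\in\Li$ for which $\ad_D$ is
locally nilpotent, $\A$ is its own centralizer in $\Li$, and the center of
$\Li$ is $\R$.
\end{prop}

\pf First let $P\in S\setminus\A$. Some $\p_{\xi_j}P$ is non-zero somewhere.
Hence the Hamiltonian vector field $\ad_P$ on $T^*M$ has an integral curve
$z(t)$ whose projection $x(t)$ to $M$ satisfies $\dot x(0)\ne0$. Since $x$ is
an embedding near $t=0$, there is $f\in\A$ with $f(x(t))=e^t$ for small
$|t|$. Then
\[
(\ad_P^mf)(z(0))=\frac{d^m}{dt^m}\Big|_{t=0}f(x(t))=1.
\]
This settles $S$ and $\D^1$. If $D\in\D$ has order exactly $k\ge1$, choose
$f$ in this way for $P=\sigma_k(D)$. Then
$\sigma_{m(k-1)}(\ad_D^mf)=\ad_P^mf\ne0$.

For the consequences, note that $\ad_g$, $g\in\A$, lowers the order (or the
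degree) and so is locally nilpotent, and that a function annihilated by all
vector fields is constant.\eop

\begin{theo}\label{base}
If $\Phi:\Li(M)\to\Li(N)$ is an isomorphism of Lie algebras, there are a
unique real number $\kappa\ne0$ and a unique diffeomorphism $\phi:M\to N$
such that
\[
\Phi(f)=\kappa\,f\circ\phi^{-1}\qquad(f\in C^\infty(M)).
\]
\end{theo}

\pf By Proposition \ref{nil}, $\Phi$ maps $\A=C^\infty(M)$ onto
$C^\infty(N)$, and $\kappa=\Phi(1)$ is a non-zero constant. Fix $g\in\A$ and
put $\Psi=\Phi^{-1}J_{\Phi(g)}\Phi$. By (\ref{rules}), $\Psi$ commutes with
all $\ad_f$, $f\in\A$, and we have $\Psi(1)=\kappa g$. Proposition \ref{key}
gives
\[
\Phi^{-1}\big(\Phi(g)\Phi(f)\big)=\Psi J_f(1)=J_f\Psi(1)=\kappa fg.
\]
So $\kappa^{-1}\Phi:C^\infty(M)\to C^\infty(N)$ is an isomorphism of
associative algebras, and is induced by a unique diffeomorphism.\eop

Since the three Lie algebras are natural under diffeomorphisms, we obtain
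the Pursell--Shanks type result.

\begin{cor}
For each of $\Li=\D,S,\D^1$, the Lie algebras $\Li(M)$ and $\Li(N)$ are
isomorphic exactly when $M$ and $N$ are diffeomorphic.
\end{cor}

\section{Particular automorphisms}

We recall the four families of \cite{GP}.

\medskip
\textbf{1.} A diffeomorphism $\phi$ of $M$ acts on $\D$ and $\D^1$ by
$(\phi_*D)(f)=D(f\circ\phi)\circ\phi^{-1}$. It acts on $S$ by
$\phi_*P=P\circ\phi^*$, where the phase lift $\phi^*:T^*M\to T^*M$ is the
pull-back of covectors. These are Lie automorphisms, and
$\phi_*f=f\circ\phi^{-1}$ for $f\in\A$.

\medskip
\textbf{2.} Let $\omega$ be a closed $1$-form. Where $\omega=du$, put
$\ob(D)=[D,u]$. Constants being central, this defines $\ob$ globally on $\D$
and on $S$. It is a derivation of both the product and the bracket, and it
lowers the order. Hence $e^{\ob}$ is an automorphism of both structures, with
\[
e^{\ob}(f)=f,\qquad e^{\ob}(X)=X+\omega(X)\qquad(f\in\A,\ X\in\Vect(M)).
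\]
On $S$, Taylor's formula gives $e^{\ob}(P)=P\circ\Exp(\omega^v)$, where
$\Exp(\omega^v)$ is the fiberwise translation of $T^*M$ by $\omega$.

\medskip
\textbf{3.} Fix a positive smooth density $\rho$ on $M$, and define the
divergence by $L_X\rho=(\dv X)\rho$. Then
\begin{equation}\label{div}
\dv[X,Y]=X(\dv Y)-Y(\dv X),\qquad\dv(fX)=f\dv X+X(f).
\end{equation}
The formal adjoint $D^*\in\D$ of $D\in\D$ is characterized by
$\int D(f)g\,\rho=\int fD^*(g)\,\rho$ for compactly supported $f,g$. It
satisfies $f^*=f$, $X^*=-X-\dv X$, $(DE)^*=E^*D^*$ and $D^{**}=D$. Therefore
\[
\C(D)=-D^*
\]
is an involutive Lie automorphism of $\D$, with $\C(f)=-f$ and
$\C(X)=X+\dv X$.

\medskip
\textbf{4.} For $\kappa\ne0$, put $U_\kappa(P)=\kappa^{1-k}P$ for $P\in S_k$.
Since $\{S_k,S_l\}\subset S_{k+l-1}$, this is a Lie automorphism of $S$. It
multiplies functions by $\kappa$.

\medskip
The second family has the following characterization.

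\begin{prop}\label{rigid}
Let $\Li$ be $\D$ or $S$. A Lie automorphism $\Phi$ of $\Li$ which is the
identity on $\A$ equals $e^{\ob}$ for a unique closed $1$-form $\omega$.
\end{prop}

\pf The map $\Phi$ commutes with every $\ad_f$, hence with every $J_f$ by
Proposition \ref{key}. Left multiplication by $f$ is $J_f+\frac12\ad_f$ in
$\D$ and $J_f$ in $S$. So $\Phi(fD)=f\Phi(D)$ for all $f\in\A$ and
$D\in\Li$. Now apply $\Phi$ to the Leibniz rule $[f,D]E=[fE,D]-f[E,D]$:
\begin{align*}
\Phi([f,D]E)&=[f\Phi(E),\Phi(D)]-f[\Phi(E),\Phi(D)]\\
&=[f,\Phi(D)]\,\Phi(E)=\Phi([f,D])\,\Phi(E).
\end{align*}
The elements $[f,D]$ span $\Li$ by Lemma \ref{span}, so $\Phi$ is
multiplicative.

For $X\in\Vect(M)$ and $f\in\A$ we have
$[\Phi(X),f]=\Phi(X(f))=[X,f]$. By Proposition \ref{nil},
$\omega(X)=\Phi(X)-X$ is a function. It is $\A$-linear in $X$, so $\omega$ is
a $1$-form. The equality $\Phi([X,Y])=[\Phi(X),\Phi(Y)]$ reads
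\[
\omega([X,Y])=X(\omega(Y))-Y(\omega(X)),
\]
that is, $d\omega=0$. The multiplicative maps $\Phi$ and $e^{\ob}$ agree on
$\A$ and on $\Vect(M)$, hence everywhere by Lemma \ref{span}. Uniqueness
follows from $\omega(X)=e^{\ob}(X)-X$.\eop

\section{Automorphisms of the Lie algebra \boldmath{$\D^1(M)$}}

Call a linear map $c:\Vect(M)\to\A$ a \textit{cocycle} if
$c([X,Y])=X(c(Y))-Y(c(X))$. The next lemma is the known description of
$H^1(\Vect(M),\A)$, see \cite{DWL}. We give a direct proof, starting from a
bracket identity that is customary in Pursell--Shanks type arguments.

\begin{lem}\label{cocycle}
The cocycles are exactly the maps $\lambda\dv+\omega$, with $\lambda\in\R$
and $\omega$ a closed $1$-form. Both $\lambda$ and $\omega$ are unique.
\end{lem}

\pf By (\ref{div}) these maps are cocycles and $\dv$ is not $\A$-linear,
which gives uniqueness. Let $c$ be any cocycle, fix $p\in M$, and put
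$\ell(X)=c(X)(p)$. Then $\ell$ annihilates the bracket of any two vector
fields that vanish at $p$. From $[Y,fZ]-[fY,Z]=Y(f)Z+Z(f)Y$ and
(\ref{frame}) we get, for $u\in\A$,
\[
(n+1)\,uY=\sum_i\big([Y,f_iuX_i]-[f_iY,uX_i]\big).
\]
Thus $\ell(uY)=0$ if both $u$ and $Y$ vanish at $p$. In other words, when
$u(p)=0$, the number $\ell(uY)$ depends only on the value of $Y$ at $p$. For
functions $u,v$ vanishing at $p$ and arbitrary $X,Y$, apply $\ell$ to
$[uX,vY]=uv[X,Y]+uX(v)Y-vY(u)X$. This gives
\[
0=X(v)(p)\,\ell(uY)-Y(u)(p)\,\ell(vX).
\]
Choose $v,X$ with $X(v)(p)=1$, put $\lambda(p)=\ell(vX)$, and take
$u=f-f(p)$. As $p$ is arbitrary, we obtain a function $\lambda$ on $M$ with
\begin{equation}\label{lam}
c(fY)=fc(Y)+\lambda\,Y(f)\qquad(f\in\A,\ Y\in\Vect(M)).
\end{equation}
It is smooth, because $n\lambda=\sum_i\big(c(f_iX_i)-f_ic(X_i)\big)$.
Applying $c$ to $[Y,fY]=Y(f)Y$ and using (\ref{lam}), we find
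\[
Y(f)c(Y)+Y\big(\lambda\,Y(f)\big)=Y(f)c(Y)+\lambda\,Y(Y(f)),
\]
so $Y(\lambda)Y(f)=0$. The choice $f=\lambda$ shows that $\lambda$ is
constant. By (\ref{div}) and (\ref{lam}), $c-\lambda\dv$ is an $\A$-linear
cocycle, that is, a closed $1$-form.\eop

Let $\Phi$ be an automorphism of $\D^1$, take $\kappa$ and $\phi$ from
Theorem \ref{base}, and put $\Phi_1=\phi_*^{-1}\circ\Phi$. Then
$\Phi_1(f)=\kappa f$, so $[\Phi_1(X),\kappa f]=\kappa X(f)$, and
$c(X)=\Phi_1(X)-X$ is a function by Proposition \ref{nil}. For any
$\kappa\ne0$ and any linear $c:\Vect(M)\to\A$, the map
$X+f\mapsto X+\kappa f+c(X)$ is bijective, and it preserves the bracket
exactly when $c$ is a cocycle. Lemma \ref{cocycle} now gives the following.

\begin{theo}
The automorphisms of the Lie algebra $\D^1(M)$ are exactly the maps
\[
X+f\longmapsto
\phi_*(X)+\big(\kappa f+\lambda\dv X+\omega(X)\big)\circ\phi^{-1},
\]
with $\phi$ a diffeomorphism of $M$, $\kappa,\lambda\in\R$, $\kappa\ne0$, and
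$\omega$ a closed $1$-form. Distinct quadruples
$(\phi,\kappa,\lambda,\omega)$ give distinct automorphisms.
\end{theo}

\section{Automorphisms of the Lie algebra \boldmath{$S(M)$}}

Let $\Phi$ be an automorphism of $S$, and take $\kappa$ and $\phi$ from
Theorem \ref{base}. Then $\Phi\circ U_\kappa^{-1}\circ\phi_*^{-1}$ is the
identity on $\A$. By Proposition \ref{rigid},
$\Phi=e^{\ob}\circ\phi_*\circ U_\kappa$ for a unique closed $1$-form
$\omega$. Conversely, every such composition is an automorphism by
Section 4, and its restriction to $\A$ determines $\kappa$ and $\phi$. This
proves the classical theorem.

\begin{theo}
The automorphisms of the Lie algebra $S(M)$ are exactly the maps
\[
P\longmapsto U_\kappa(P)\circ\phi^*\circ\Exp(\omega^v),
\]
with $\kappa$ a non-zero real number, $\phi$ a diffeomorphism of $M$, and
$\omega$ a closed $1$-form. Distinct triples $(\kappa,\phi,\omega)$ give
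distinct automorphisms.
\end{theo}

\section{Automorphisms of the Lie algebra \boldmath{$\D(M)$}}

Let $\Phi$ be an automorphism of $\D$, take $\kappa$ and $\phi$ from Theorem
\ref{base}, and put $\Phi_1=\phi_*^{-1}\circ\Phi$. Then $\Phi_1(f)=\kappa f$,
so that $\Phi_1\ad_f=\kappa\ad_f\Phi_1$ for all $f\in\A$. By Proposition
\ref{key}, $\Phi_1$ commutes with every $J_f$. In $\D$ we have
\[
\ad_f^2(D)=f^2D-2fDf+Df^2=4\big(J_{f^2}-J_f^2\big)(D),
\]
so $\Phi_1$ also commutes with $\ad_f^2$. Hence
\[
\ad_f^2\Phi_1=\Phi_1\ad_f^2=\kappa^2\ad_f^2\Phi_1.
\]
Now $\Phi_1$ is onto, and $\ad_f^2(X\circ X)=2X(f)^2$ is non-zero for
suitable $f$ and $X$. Therefore $\kappa^2=1$.

Write $\kappa=(-1)^a$ with $a\in\{0,1\}$. The automorphism $\C^a\circ\Phi_1$
is the identity on $\A$, so by Proposition \ref{rigid} it equals $e^{\ob}$
for a unique closed $1$-form $\omega$. Since $\C$ is an involution,
$\Phi=\phi_*\circ\C^a\circ e^{\ob}$. Conversely, every such composition is an
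automorphism by Section 4, and its restriction
$f\mapsto(-1)^af\circ\phi^{-1}$ to $\A$ determines $a$ and $\phi$. This
proves the main theorem of \cite{GP}.

\begin{theo}
The automorphisms of the Lie algebra $\D(M)$ are exactly the maps
\[
\phi_*\circ\C^a\circ e^{\ob},
\]
with $\phi$ a diffeomorphism of $M$, $a\in\{0,1\}$, and $\omega$ a closed
$1$-form. Distinct triples $(\phi,a,\omega)$ give distinct automorphisms.
\end{theo}

\end{document}
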